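\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Grid Vertex-Unfolding Orthogonal Polyhedra\\ One Face at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{grid vertex-unfolding}, an orthogonal polyhedron is cut only
where it meets the coordinate planes through its vertices, and the
pieces are laid flat without overlap, possibly joined at single points.
Damian, Flatland and O'Rourke proved that every orthogonal polyhedron of
genus zero has such an unfolding. We give a short, self-contained proof
that works for every genus. A two-coloring of the gridpoints singles out
two opposite sides of each gridface, and one local rule then inserts the
gridfaces, one after another, into a chain that can be laid out from
left to right. The pieces touch only at their hinges. Leaving some grid
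edges uncut gives an $O(n^2)$-time algorithm for a polyhedron with $n$
vertices.
\end{abstract}

\section{Introduction}

Cutting a polyhedron along its edges does not always allow it to be
flattened to one nonoverlapping piece, even when the polyhedron is
\emph{orthogonal}, that is, when its faces are parallel to the
coordinate planes~\cite{BDD,DO}. Two relaxations have been fruitful. A
\emph{vertex-unfolding} lets pieces hold together at single points.
Demaine, Eppstein, Erickson, Hart and O'Rourke~\cite{DEEHO} showed that
every connected triangulated surface has one, and Endo and
Suzuki~\cite{ES} allowed some nontriangular faces. A \emph{grid
unfolding} may also be cut along the coordinate planes through the
vertices.

Demaine, Iacono and Langerman~\cite{DIL} combined the two relaxations to
unfold orthostacks. Damian, Flatland and O'Rourke~\cite{DFO} then gave an
$O(n^2)$-time algorithm that grid vertex-unfolds any orthogonal
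polyhedron of genus zero, and asked about higher genus. They slice the
surface into bands and link the bands by rays; both the connectivity of
the links and the layout need a case analysis. The shortest earlier proof
of existence that we know is due to Garcia, Gutierrez, Ruiz and
Winslow~\cite{GGRW}, and covers genus zero and one. It rests on deep
theorems about Hamiltonian paths in $4$-connected planar and toroidal
graphs~\cite{Tutte,TYZ}.\footnote{The accounts of \cite{GGRW} and
\cite{Mitchell} in this section are from memory. No proof below depends
on them, or on any other cited work.}

We prove that an orthogonal polyhedron of any genus has a grid
vertex-unfolding, and that one can be found in $O(n^2)$ time. The
existence proof consists of three short lemmas. It needs no bands, no
rays and no Hamiltonicity theorem. It also avoids the contact along edges
that occurs in the nets of~\cite{DFO}. We know of no earlier proof for
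genus two or more.

Several ingredients are borrowed. Threading the faces on a path through
their vertices, and giving each face its own vertical strip, is the
method of~\cite{DEEHO}. Mitchell~\cite{Mitchell} grew such paths in
triangular grids by adding one face at a time, and showed that
quadrilateral grids with boundary need not have them. The directed graph
of Sec.~\ref{sec:owned} is the classical alternating orientation of a
medial graph. The parity of gridpoints is used, for another purpose,
in~\cite{DFO}, as is the idea of hanging uncut columns of gridfaces
vertically. Our contribution is an invariant, expressed through that
orientation, under which adding one rectangle at a time never gets stuck.

\section{Definitions}
\label{sec:defs}

Let $O$ be a solid orthogonal polyhedron with $n$ vertices whose surface
is a connected $2$-manifold, of any genus. The planes through the
vertices of $O$ parallel to the coordinate planes divide the surface into
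rectangles that meet side to side. As in~\cite{DFO}, these are the
\emph{gridfaces}, their sides are \emph{gridedges}, and their corners are
\emph{gridpoints}. Because the surface is a manifold, each gridedge is a
side of exactly two gridfaces, and the gridfaces around each gridpoint
form a single cycle.

A \emph{grid vertex-unfolding} cuts the surface along gridedges and
places the pieces isometrically in the plane, with disjoint interiors, so
that they form a connected whole. Two gridfaces $F,F'$ may stay joined at
just a common corner $v$; we call this connection the \emph{hinge}
$FvF'$. Connections $FvF'$ and $GvG'$ \emph{cross} if $F,G,F',G'$ are four
distinct gridfaces in this cyclic order around $v$. Following~\cite{DFO},
we require that no two connections cross. Note that a connection between
gridfaces that are consecutive around $v$ crosses nothing. The unfolding
is \emph{strict} if its pieces meet in the plane only at their hinges.

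\section{Owned vs.\ Unowned Sides}
\label{sec:owned}

Number the grid planes consecutively in each of the three directions, so
that every gridpoint receives a triple of indices. Color it \emph{black}
if their sum is even and \emph{white} otherwise. Every gridedge then has
one end of each color.

Traverse the boundary of a gridface counterclockwise, as seen from
outside $O$. The gridface \emph{owns} the sides that are traversed from
black to white. Colors alternate around a gridface, and the two gridfaces
at a gridedge traverse it in opposite directions. Hence:
\begin{itemize}
\item[(P1)] Each gridface owns exactly two sides, and they are opposite.
So each of its corners lies on exactly one side that it owns.
\item[(P2)] Each gridedge is owned by exactly one of its two gridfaces.
\end{itemize}
Let $D$ be the directed graph on the gridfaces that has an arc across
each gridedge, leading away from its owner.

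\begin{lemma}
\label{lem:strong}
Let $H$ be a connected graph formed by gridedges. The gridfaces with a
corner on $H$ induce a strongly connected subgraph of $D$. In particular,
$D$ is strongly connected.
\end{lemma}

\begin{proof}
By (P1), each gridface around a gridpoint $v$ owns exactly one of its two
sides at $v$. So these gridfaces form a directed cycle in $D$. The cycles
around the two ends of a gridedge share a gridface, and $H$ is connected,
so the union of the cycles around the gridpoints of $H$ is strongly
connected. For the last claim, let $H$ consist of all gridedges.
\end{proof}

\section{Overview}

A \emph{chain} is a sequence
\[
v_0,\,F_1,\,v_1,\,F_2,\,\ldots,\,F_m,\,v_m
\]
in which the $F_i$ are distinct gridfaces, and
\begin{quote}
$v_{i-1}$ and $v_i$ are corners of $F_i$, \emph{one on each of the two
sides that $F_i$ owns}.
\end{quote}
We call $v_{i-1}$ and $v_i$ the \emph{ends} of $F_i$. They are distinct
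by (P1), although a gridpoint may recur elsewhere in the sequence. The
hinges of the chain are $F_iv_iF_{i+1}$ for $0<i<m$, and the chain is
\emph{noncrossing} if no two of them cross. The reverse of a chain is
again a chain.

The unfolding is built in two steps:
\begin{enumerate}
\item Search $D$, and insert each newly reached gridface into a chain,
next to the gridface from which it was reached.
\item Lay out the chain from left to right, with all owned sides
vertical.
\end{enumerate}
Sec.~\ref{sec:basic} carries this out and completes the existence proof.
Sec.~\ref{sec:fast} is needed only for the $O(n^2)$ time bound.

\section{Insertion Algorithm}
\label{sec:basic}

\subsection{Growing the Chain}

\begin{lemma}
\label{lem:insert}
Suppose a noncrossing chain contains $A$ but not $B$, and $A$ owns a
side $pq$ that it shares with $B$. Then $B$ can be inserted, with ends
$p$ and $q$, so that the result is a noncrossing chain. No gridface other
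than $A$ has its ends changed.
\end{lemma}

\begin{proof}
Exactly one end of $A$ lies on $pq$; call it $p$. Reversing the chain if
necessary, assume that $p$ follows $A$. Make the replacement
\[
\ldots,\,A,\,p,\,\ldots
\quad\longrightarrow\quad
\ldots,\,A,\,q,\,B,\,p,\,\ldots
\]
(Fig.~\ref{fig:insert}). One end of $A$ has moved along the owned side
$pq$, so $A$ still has an end on each side it owns. By (P2), $B$ does not
own $pq$. By (P1), it therefore owns its two sides adjacent to $pq$, one
containing $p$ and the other $q$. So the new sequence is a chain.

The new hinge $AqB$ joins gridfaces that are consecutive around $q$, so
it crosses nothing. The only other change is that the hinge $ApC$, if $A$
had a successor $C$, becomes $BpC$. Any other hinge $GpG'$ at $p$
involves neither $A$ nor $B$. Since $A$ and $B$ are consecutive around
$p$, they lie in the same interval between $G$ and $G'$. Thus $BpC$
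crosses $GpG'$ only if $ApC$ did, and it did not.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.0,>=stealth]
\foreach \s in {0,6.2}{
 \begin{scope}[xshift=\s cm]
  \draw (0,0) rectangle (2,2);
  \draw (2,0) rectangle (4,2);
  \draw[line width=2pt,gray] (0.08,0.2)--(0.08,1.8);
  \draw[line width=2pt,gray] (1.92,0.2)--(1.92,1.8);
  \draw[line width=2pt,gray] (2.2,0.08)--(3.8,0.08);
  \draw[line width=2pt,gray] (2.2,1.92)--(3.8,1.92);
  \foreach \x/\y in {0/2,2/0,4/2} \fill (\x,\y) circle (2.5pt);
  \foreach \x/\y in {0/0,2/2,4/0} \draw[fill=white] (\x,\y) circle (2.5pt);
  \node at (0.6,0.5) {$A$};
  \node at (3.4,0.5) {$B$};
  \node[below] at (2,-0.08) {$p$};
  \node[above] at (2,2.08) {$q$};
 \end{scope}}
\draw[->,thick] (0.12,1.88)--(1.85,0.15);
\draw[->] (4.6,1)--(5.6,1);
\begin{scope}[xshift=6.2cm]
 \draw[->,thick] (0.12,1.88) to[bend right=40] (1.86,1.88);
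 \draw[->,thick] (2.12,1.86) to[bend left=40] (2.12,0.14);
\end{scope}
\end{tikzpicture}
\caption{Inserting $B$. Gray bars are drawn inside each gridface along
the sides it owns. Arrows join the two ends of a gridface.}
\label{fig:insert}
\end{figure}

\subsection{Unfolding the Chain into a Net}

\begin{lemma}
\label{lem:layout}
The gridfaces of a chain can be placed in the plane so that consecutive
ones meet exactly at their hinge and all others are disjoint.
\end{lemma}

\begin{proof}
Place each $F_i$ outer side up, with its owned sides vertical and the one
containing $v_{i-1}$ on the left. Translate so that $F_i$ and $F_{i+1}$
agree at $v_i$. Then $F_i$ lies in the vertical strip between $v_{i-1}$
and $v_i$. These strips have positive width and advance from left to
right, so nonconsecutive gridfaces are disjoint.

A counterclockwise traversal runs down the left side of a rectangle and
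up the right side. So in every $F_i$ the top-left and bottom-right
corners are black, and the other two are white. A black hinge point $v_i$
is thus the bottom-right corner of $F_i$ and the top-left corner of
$F_{i+1}$. A white one is the top-right corner of $F_i$ and the
bottom-left corner of $F_{i+1}$. Either way the two rectangles lie in
opposite quadrants at $v_i$, and share no other point.
\end{proof}

The three lemmas combine to give the existence theorem.

\begin{theorem}
\label{thm:exist}
Every orthogonal polyhedron, of any genus, has a strict grid
vertex-unfolding.
\end{theorem}

\begin{proof}
One gridface, with two opposite corners as its ends, is a noncrossing
chain. While some gridface is missing from the chain,
Lemma~\ref{lem:strong} provides an arc of $D$ from a gridface $A$ in the
chain to a gridface $B$ outside it, and Lemma~\ref{lem:insert} inserts
$B$. When no gridface is missing, apply Lemma~\ref{lem:layout}.
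\end{proof}

Fig.~\ref{fig:cube} shows the result for a cube.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.5]
\foreach \x/\y/\t in {0/0/front,1/-1/top,2/0/left,3/-1/back,4/0/bottom,5/-1/right}{
  \draw[fill=gray!15] (\x,\y) rectangle ++(1,1);
  \node at (\x+0.5,\y+0.5) {\small\t};}
\foreach \x/\y in {0/1,1/0,3/0,5/0} \fill (\x,\y) circle (1.7pt);
\foreach \x in {2,4,6} \draw[fill=white] (\x,0) circle (1.7pt);
\node[left] at (0,1) {\scriptsize 000};
\foreach \x/\t in {1/101,3/011,5/110} \node[above right] at (\x,0) {\scriptsize\t};
\foreach \x/\t in {2/001,4/010,6/100} \node[below right] at (\x,0) {\scriptsize\t};
\end{tikzpicture}
\caption{The unit cube, with corners labeled by $xyz$; its left, front
and bottom faces are $x=0$, $y=0$ and $z=0$. The chain was started as
$000$, bottom, $100$. The left, right, front, back and top faces were
then inserted in that order.}
\label{fig:cube}
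\end{figure}

\section{$O(n^2)$-Algorithm}
\label{sec:fast}

The insertion algorithm takes time linear in the number of gridfaces.
The analysis in the arXiv version of~\cite{DFO} takes the grid to have
size $O(n^2)$, but it can be larger, even in genus zero. For example,
stack layers of unit thickness as follows. Begin with the staircase
$\bigcup_{i=1}^k [0,i]\times[0,k+1-i]$, and above it place the squares
$[0,1]^2$ and $[0,k]^2$ alternately, $k$ times each. This solid has
$\Theta(k)$ vertices and $\Theta(k^3)$ gridfaces.

To achieve quadratic time we must therefore leave most gridedges uncut.
We build the chain on only $O(n^2)$ gridfaces, and then insert the rest a
column at a time.

\subsection{Selecting the Frame}

In each face of $O$, choose one of the two axis directions, and draw a
segment in that direction from every reflex corner across the face to its
boundary. This partitions the surface into $O(n)$ rectangular
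\emph{blocks}. Each is an array of gridfaces with at most $n$ rows and
$n$ columns. If a block has an odd number of rows, greater than one,
split off its last row as a separate block. There are still $O(n)$
blocks, and each has either one row or an even number of rows.

The gridedges on block boundaries form a connected graph $H$, because the
surface is connected and blocks meet only along their boundaries. Call
the set of gridfaces with a corner on $H$ the \emph{frame}. It consists
of the first and last rows and columns of all blocks, so it has $O(n^2)$
gridfaces. By Lemma~\ref{lem:strong} it induces a strongly connected
subgraph of $D$. As in the proof of Theorem~\ref{thm:exist}, repeated
insertion gives a noncrossing chain whose gridfaces are exactly those of
the frame.

\subsection{Attaching the Remaining Gridfaces to the Net}

Let $c_1,\ldots,c_h$ be a column of a block, other than its first or last
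column, with $h>2$. Call the rectangle $c_2\cup\cdots\cup c_{h-1}$ a
\emph{bar}. There are $O(n^2)$ bars, and they partition the gridfaces
outside the frame.

By (P1) and (P2), the gridfaces of the column alternately do and do not
own their two sides parallel to the rows. Since $h$ is even, one of
$c_1,c_h$ owns them. Number the column so that it is $c_1$. Use
Lemma~\ref{lem:insert} to insert $c_2$ across the side $pq$ that it
shares with $c_1$, and do the same for every bar. The gridface playing
the role of $A$ is always in the frame, so each such $c_2$ keeps $p$ and
$q$ as its ends.

Now lay out the chain by Lemma~\ref{lem:layout}, but leave each bar
uncut. The side $pq$ of $c_2$ is horizontal in the layout, and the rest
of the bar is attached along the opposite side. In effect, $c_2$ is
stretched vertically away from $pq$. It stays in the same strip, and in
the same quadrant at each of its ends. So the pieces still meet only at
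their hinges. Finally, an uncut gridedge joins gridfaces that are
consecutive around each of its endpoints, so it creates no crossing. We
have a strict grid vertex-unfolding with $O(n^2)$ rectangular pieces.

\subsection{Algorithm Complexity}

Sorting the vertex coordinates numbers the grid planes. Each vertex of
$O$ has at most six edges, so there are $O(n)$ edges and reflex corners,
and the blocks can be found in $O(n^2)$ time by testing each segment
against every edge. We list the frame gridfaces and the bars by the
indices of their corners. These indices and the outward normal determine
ownership in constant time. A radix sort of the $O(n^2)$ sides of the
frame gridfaces pairs up the shared ones, and so builds the subgraph of
$D$ induced by the frame. A depth-first search of this subgraph supplies
the order of insertion. With the chain stored as a doubly linked list,
each insertion, just before or just after $A$, takes constant time. One
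pass along the list then computes the layout. This proves the full
result:

\begin{theorem}
\label{thm:main}
For every orthogonal polyhedron with $n$ vertices, of any genus, a strict
grid vertex-unfolding can be computed in $O(n^2)$ time.
\end{theorem}

\section{Further Work}

The proof of Theorem~\ref{thm:exist} applies to any closed, connected,
orientable surface glued side to side from rectangles, provided its graph
of edges is bipartite. We do not know whether the last two conditions can
be dropped. Nor do we know whether $O(n)$ pieces always suffice for an
orthogonal polyhedron. Our nets depend on point connections throughout,
so they do not settle whether every orthogonal polyhedron has a grid
edge-unfolding.

\end{document}
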